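\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the conditions for certain ruin\\ for the generalised Ornstein--Uhlenbeck process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V_t=e^{\xi_t}(z+\int_0^te^{-\xi_{s-}}\ud\eta_s)$ be the generalised Ornstein--Uhlenbeck (GOU) process driven by a L\'evy process $(\xi,\eta)$ with arbitrarily dependent components. We give a short proof of Bankovsky's conditions for certain ruin. The Markov property and a non-negative supermartingale take the place of recurrence theory. In the critical case the argument needs only $E\eta_1^+<\infty$, and no moment of $\xi$. The original statements require small corrections, mainly at $z=0$. We make these and show by examples that they are necessary.
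\end{abstract}

\section{Notation and Background}

Paulsen \cite{P} gave conditions for certain ruin of the GOU with independent driving processes. Bankovsky \cite{B}, building on joint work with Sly \cite{BS}, treated the dependent case. His main results are the two theorems of \cite[Section 2]{B}, and our purpose is to prove them more simply. Section 2 states them and compares the methods. Section 3 states the facts about upper and lower bounds from which they follow. Section 4 proves everything and ends with examples. No result of \cite{B} or \cite{BS} is assumed.

Let $(\xi,\eta)$ be a L\'evy process with respect to a filtration satisfying the usual conditions, with neither component identically zero. Its triplet, for truncation on the open unit disc, is $((\tilde\gamma_\xi,\tilde\gamma_\eta),\Sigma,\Pi)$. The entries of $\Sigma$ are $\sigma_\xi^2,\sigma_{\xi,\eta},\sigma_\eta^2$. For $z\in\R$ put
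\[
Z_t:=\int_0^te^{-\xi_{s-}}\ud\eta_s,\qquad V^z_t:=e^{\xi_t}(z+Z_t),\qquad T_z:=\inf\{t\ge0:V^z_t<0\}.
\]
With $M:=\sup_{t\ge0}(-Z_t)\in[0,\infty]$, the ruin and survival probabilities are
\[
\psi(z):=P(T_z<\infty)=P(M>z),\qquad \phi(z):=1-\psi(z).
\]
Thus $\phi$ is non-decreasing, right-continuous and zero on $(-\infty,0)$. The essential bounds of $M$ are
\[
b:=\sup\{z:\psi(z)=1\},\qquad m:=\inf\{z:\psi(z)=0\},\qquad 0\le b\le m\le\infty ,
\]
where $\inf\emptyset=\infty$. If $z>0$ then $T_z>0$ a.s., by right-continuity. We say that \emph{ruin from $0$ is immediate} if $T_0=0$ a.s.

By It\^o's formula, $e^{-\xi_t}=1+\int_0^te^{-\xi_{s-}}\ud W_s$ for the L\'evy process
\begin{equation}\label{W}
W_t:=-\xi_t+\tfrac12\sigma_\xi^2t+\sum_{s\le t}h(\Delta\xi_s),\qquad h(x):=e^{-x}-1+x .
\end{equation}
The jumps of $W$ exceed $-1$, and $W$ is non-increasing (non-decreasing) iff $\xi$ (respectively $-\xi$) is a subordinator. Following \cite{BS}, for $u\in\R$ put $X^u:=\eta-uW$ and $D^u_t:=\int_0^te^{-\xi_{s-}}\ud X^u_s$. Then
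\begin{equation}\label{key}
Z_t=u(e^{-\xi_t}-1)+D^u_t,\qquad e^{-\xi_t}(V^z_t-u)=z-u+D^u_t .
\end{equation}
The pair $(\xi,\eta)$ is \emph{degenerate} if $X^c=0$ for some $c$, or equivalently $Z=c(e^{-\xi}-1)$. In that case $c\ne0$ and
\begin{equation}\label{deg}
M=\sup_{t\ge 0}c(1-e^{-\xi_t}).
\end{equation}

Let $\tau$ be a finite stopping time. The increments of $(\xi,\eta)$ after $\tau$ form a copy of $(\xi,\eta)$ independent of $\mathcal F_\tau$. Marking the objects built from this copy with a hat, we have
\begin{equation}\label{restart}
D^u_{\tau+t}-D^u_\tau=e^{-\xi_\tau}\hat D^u_t,\qquad V^z_{\tau+t}=e^{\hat\xi_t}(V^z_\tau+\hat Z_t).
\end{equation}
Consequently
\begin{equation}\label{markov}
\phi(z)=E\big[\phi(V^z_\tau);\ V^z\ge0\text{ on }[0,\tau]\big].
\end{equation}

We use three textbook facts about a real L\'evy process $Y$ with L\'evy measure $\Pi_Y$; see \cite{S}. It is a subordinator iff it has no Gaussian part, no negative jumps, locally summable jumps and non-negative drift. Next, $EY_1^+<\infty$ iff $\int_{(1,\infty)}y\,\Pi_Y(\ud y)<\infty$. Finally, if $Y\ne0$ then $Y$ drifts to $\infty$, drifts to $-\infty$ or oscillates, and it oscillates if $EY_1=0$.

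To state the hypotheses of \cite{B}, set
\[
I_{X,Y}:=\int_{|y|>e}\frac{\ln|y|}{A_X(\ln|y|)}\,\Pi_Y(\ud y),\qquad
A_X(x):=\max\{\Pi_X((1,\infty)),1\}+\int_1^x\Pi_X((r,\infty))\,\ud r ,
\]
and $K_t:=\eta_t+\sum_{s\le t}(e^{\Delta\xi_s}-1)\Delta\eta_s$. (The process $K^{\xi,\eta}$ of \cite{B} differs from $K$ by a linear drift, which does not affect $I$.) As in \cite{B}, the integral conditions are used only through two known criteria.
\begin{itemize}
\item[(C1)] If $\xi_t\to-\infty$ a.s.\ and $I_{-\xi,K}<\infty$, then the GOU has a stationary law $\mu$ \cite[Theorem 2.1]{LM}. Since $V^z_t-V^{z'}_t=e^{\xi_t}(z-z')\to0$, the law of $V^z_t$ then converges weakly to $\mu$ for every $z$.
\item[(C2)] If $\xi_t\to\infty$ a.s.\ and $I_{\xi,\eta}<\infty$, then $Z_t$ converges a.s.\ to a finite limit $Z_\infty$ \cite[Theorem 2]{EM}.
\end{itemize}

\section{Conditions for Certain Ruin}

The first theorem covers the stationary and critical cases.

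\begin{thm}\label{T1}
Assume one of the following:
\begin{itemize}
\item[\rm(H1)] $\xi_t\to-\infty$ a.s.\ and $I_{-\xi,K}<\infty$;
\item[\rm(H2)] $\liminf_{t\to\infty}\xi_t=-\infty$ a.s.\ and $E\eta_1^+<\infty$.
\end{itemize}
\begin{enumerate}
\item If $m=\infty$, then $\psi(z)=1$ for all $z\ge0$.
\item If $(\xi,\eta)$ is degenerate and $\xi$ oscillates, then $\psi(z)=0$ when $0<c\le z$, and $\psi(z)=1$ otherwise.
\item In all remaining cases, $\psi(z)=0$ for $z\ge m$ and $0<\psi(z)<1$ for $0<z<m$. If $m>0$, then $0<\psi(0)<1$ unless ruin from $0$ is immediate.
\end{enumerate}
\end{thm}

Propositions \ref{ends} and \ref{triplet} express $m$ in terms of the triplet.

\begin{rem}
\begin{enumerate}
\item In place of (H2), \cite{B} assumes $E\xi_1=0$, $Ee^{|\xi_1|}<\infty$, $Ee^{-p\xi_1}<\infty$ and $E|\eta_1|^q<\infty$ for some conjugate $p,q>1$. These conditions imply (H2). The proviso about immediate ruin is missing from \cite{B}. It cannot be dropped, by Example \ref{E1}.
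\item Under (H1), the proof in \cite{B} perturbs $(\xi,\eta)$ by a compound Poisson process and applies the Harris recurrence theory of \cite{MT}. In the critical case it discretises time, estimates moments of $Z$, and applies the recurrence theorem of Babillot, Bougerol and \'Elie \cite{BBE}. Later work on certain ruin with independent drivers \cite{KP} follows \cite{PZ}, which uses ergodic properties of an embedded autoregression. For recent work on recurrence of critical affine recursions, see \cite{ABP,AI}.

We need none of these tools. It suffices to show that $\phi$ attains its supremum. Under (H1) this follows at once from weak convergence. Under (H2) it follows because $e^{-\xi}(V^z-u)$ is, up to a truncation of jumps, a local supermartingale when $u$ is large.
\item Forcing a return by a non-negative supermartingale is the classical Foster--Lyapunov idea; see \cite{K} for its use with the GOU. We have not seen this particular supermartingale used for the purpose before. Restarting arguments like \eqref{markov} are standard in ruin theory, as in \cite{H,P,BS}.
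\end{enumerate}
\end{rem}

The second theorem covers the case where $Z$ converges. Let $A_1,A_2,A_3,A_4$ be the closed quadrants $\{x\ge0,y\ge0\}$, $\{x\ge0,y\le0\}$, $\{x\le0,y\le0\}$, $\{x\le0,y\ge0\}$. Put $B_i^u:=\{(x,y)\in A_i:y>u(e^{-x}-1)\}$ and
\[
\theta_2':=\inf\{u\ge0:\Pi(B_2^u)>0\},\qquad \theta_4':=\sup\{u\ge0:\Pi(B_4^u)>0\},
\]
with $\inf\emptyset=\infty$ and $\sup\emptyset=0$. We shall need the condition
\begin{equation}\label{cov}
\Sigma=\sigma_\xi^2\begin{pmatrix}1&-u\\-u&u^2\end{pmatrix}
\end{equation}
and the function
\[
g(u):=\tilde\gamma_\eta+u\tilde\gamma_\xi-\tfrac12u\sigma_\xi^2-\int_{x^2+y^2<1}(ux+y)\,\Pi(\ud(x,y)).
\]
The proof of Proposition \ref{triplet} shows that $g(u)$ is a well-defined extended real number wherever it is used.

\begin{thm}\label{T2}
Assume that $\xi_t\to\infty$ a.s.\ and $I_{\xi,\eta}<\infty$.
\begin{enumerate}
\item There is $z>0$ with $\psi(z)=1$ iff $\Pi(A_1)=0$ and some real $u>0$ in $[\theta_4',\theta_2']$ satisfies \eqref{cov} and $g(u)\le0$.
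\item $\psi(0)=1$ iff $\psi(z)=1$ for some $z>0$, or $-\eta$ is a subordinator, or ruin from $0$ is immediate.
\item Suppose that $\psi(z)=1$ for some $z>0$, or that $-\eta$ is a subordinator.
\begin{enumerate}
\item If $(\xi,\eta)$ is not degenerate and $\sigma_\xi^2=0$, then $\psi(z)=1$ iff $z\le b$, and
$b=\sup\{u\in[\theta_4',\theta_2']:g(u)\le0\}$.
\item If $(\xi,\eta)$ is not degenerate and $\sigma_\xi^2>0$, then $b=-\sigma_{\xi,\eta}/\sigma_\xi^2$. Moreover $\psi(z)=1$ for $z\le b$, and $0<\psi(z)<1$ for $z>b$.
\item If $(\xi,\eta)$ is degenerate, then $c>0$, $\psi(z)=1$ for $z<c$, and $\psi(z)=0$ for $z\ge c$. Here $\theta_2'=c$ if $\xi$ has positive jumps, and $\theta_2'=\infty$ otherwise. Likewise $\theta_4'=c$ if $\xi$ has negative jumps, and $\theta_4'=0$ otherwise.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}
\item This differs from the statement in \cite{B} in three places. There, $u=0$ is allowed in (1). Immediate ruin is omitted from (2), so that the hypothesis of (3) is written as $\psi(z)=1$ for some $z\ge0$. And $\theta_4'=c=\theta_2'$ is claimed in (3c) regardless of the jumps of $\xi$. Examples \ref{E1}--\ref{E3} show that each change is forced. We do not translate immediate ruin, which affects only $\psi(0)$, into a condition on the triplet.
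\item The proof in \cite{B} uses the absence of atoms in the law of $Z_\infty$ and a case analysis of the L\'evy measure, quadrant by quadrant. We use neither.
\end{enumerate}
\end{rem}

\section{The Upper and Lower Bounds, and Their Link with Certain Ruin}

Define
\[
L:=\{u\in\R:X^u\text{ is a subordinator}\},\qquad U:=\{u\in\R:-X^u\text{ is a subordinator}\},
\]
where the zero process counts as a subordinator. Part (1) of the next proposition shows that these are the sets of lower and upper bounds studied in \cite{B}. That part is due to \cite{BS}, where it rests on a change of measure. Parts (2) and (3) are contained in \cite{B}.

\begin{prop}\label{struct}
\begin{enumerate}
\item $u\in L$ iff a.s.\ $V^u_t\ge u$ for all $t$, and $u\in U$ iff a.s.\ $V^u_t\le u$ for all $t$.
\item Let $l\in L$ and $u\in U$. If $u=l$, then $(\xi,\eta)$ is degenerate with $c=l$. If $u<l$, then $\xi$ is a subordinator. If $u>l$, then $-\xi$ is a subordinator.
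\item $L$ and $U$ are closed intervals, possibly empty. A non-empty $L$ is unbounded above iff $\xi$ is a subordinator, and unbounded below iff $-\xi$ is one. The same holds for $U$ with $\xi$ and $-\xi$ exchanged.
\end{enumerate}
\end{prop}

Hence, in the non-degenerate case, either one of $L,U$ is empty or they are disjoint closed half-lines. The next proposition links these sets to ruin. It needs no assumption on the long-run behaviour of $\xi$.

\begin{prop}\label{ends}
\begin{enumerate}
\item $m=\inf(L\cap[0,\infty))$, and $m\in L$ if $m<\infty$.
\item Suppose that $b<\infty$, and that some $z_0\ge0$ has $\psi(z_0)=1$ and $P(T_{z_0}>0)>0$. Then $b\in U$. In particular, $b\in U$ whenever $0<b<\infty$.
\item If $\phi$ attains its supremum over $\R$, then $\psi\equiv1$ or $m<\infty$.
\end{enumerate}
\end{prop}

\subsection{Technical results}

The first of these is the step that replaces recurrence theory. The second is the triplet criterion of \cite{BS,B}.

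\begin{prop}\label{return}
Under {\rm(H2)} there is $k>0$ such that, for every $z>k$, the time $\tau:=\inf\{t\ge0:V^z_t<k\}$ is a.s.\ finite.
\end{prop}

\begin{prop}\label{triplet}
We have $u\in U$ iff \eqref{cov} holds, $y\le u(e^{-x}-1)$ for $\Pi$-a.e.\ $(x,y)$, and $g(u)\le0$. Reversing both inequalities characterises $u\in L$.

For $u\ge0$, the condition on $\Pi$ in the criterion for $U$ is equivalent to
\[
\Pi(\{x\ge0,y>0\})=0\quad\text{and}\quad\theta_4'\le u\le\theta_2'.
\]
For $u>0$ the first of these may be replaced by $\Pi(A_1)=0$.
\end{prop}

\section{Proofs and Examples}

We prove the propositions first, and then the two theorems.

\begin{proof}[Proof of Proposition \ref{struct}]
(1) By \eqref{key}, $V^u\ge u$ iff $D^u\ge0$, which certainly holds if $u\in L$. Conversely, suppose $D^u\ge0$ a.s. Then \eqref{restart} with $\tau=s$ gives $D^u_t\ge D^u_s$ a.s., for each $s<t$. By right-continuity $D^u$ is non-decreasing, and hence so is $X^u=\int e^{\xi_{s-}}\ud D^u_s$. The argument for $U$ is symmetric.

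(2) If $u=l$, then $X^l$ is both non-decreasing and non-increasing, so it vanishes. Otherwise, use the fact that $(u-l)W=X^l-X^u$ is non-decreasing.

(3) The map $u\mapsto X^u$ is affine, and monotonicity survives convex combinations and pointwise limits. So $L$ is a closed interval. If $\xi$ is a subordinator, $u\in L$ and $v>u$, then $X^v=X^u-(v-u)W$ is non-decreasing. Conversely, if $u_n\in L$ and $u_n\to\infty$, then $-W=\lim X^{u_n}/u_n$ is non-decreasing. The other cases are symmetric.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ends}]
(1) If $u\in L\cap[0,\infty)$, then $V^u\ge u\ge0$, so $m\le u$. Now let $m<\infty$. Then $\phi(m)=1$ by right-continuity, and \eqref{markov} forces $\phi(V^m_t)=1$ a.s.\ for each $t$. Thus $V^m\ge m$, and $m\in L$ by Proposition \ref{struct}(1).

(2) Write $T:=T_{z_0}$, which is a.s.\ finite. Take any $z\ge z_0$ with $\phi(z)=0$. By \eqref{markov}, for each $t$ we have $\phi(V^z_t)=0$, and so $V^z_t\le b$, a.s.\ on $\{t<T_z\}$. By right-continuity this bound holds for all $t<T_z$ simultaneously. Also $V^z_{T_z}\le0\le b$. Since $T\le T_z$, it follows that $V^z\le b$ on $[0,T]$. Letting $z\to b$ through such values gives $V^b\le b$ on $[0,T]$, that is,
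\[
D^b\le0\quad\text{on }[0,T],\quad\text{a.s.}
\]
Put $\tau_0:=0$, and let $\tau_{n+1}-\tau_n$ be the time $T$ computed from the increments after $\tau_n$. By \eqref{restart}, $D^b\le D^b_{\tau_n}$ on $[\tau_n,\tau_{n+1}]$, so by induction $D^b\le0$ on every $[0,\tau_n]$. The increments of $(\tau_n)$ are i.i.d.\ and not a.s.\ zero, so $\tau_n\to\infty$. Hence $V^b\le b$ at all times, and $b\in U$ by Proposition \ref{struct}(1).

(3) Let $\phi(z)=p:=\sup\phi$. By \eqref{markov}, $p\le p\,P(V^z\ge0\text{ on }[0,t])$. Letting $t\to\infty$ gives $p\le p^2$. So either $p=0$ or $\phi(z)=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{return}]
We use the following observation twice.
\begin{itemize}
\item[$(*)$] Let $Y$ be an integrable L\'evy process with $EY_1\le0$, let $\tau$ be a stopping time and let $a\in\R$. If $S_t:=a+\int_0^{t\wedge\tau}e^{-\xi_{s-}}\ud Y_s$ is non-negative, then $\sup_tS_t<\infty$ a.s.
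\end{itemize}
Indeed, replacing $Y_t$ by $Y_t-tEY_1$ can only increase $S$. It turns $S$ into a non-negative local martingale, which converges a.s.\ and so has bounded paths.

Since $\Delta W>-1$, the mean $EW_1$ exists in $(-\infty,\infty]$. If $EW_1\le0$, then $(*)$ would show that $e^{-\xi}=1+\int e^{-\xi_{s-}}\ud W_s$ has bounded paths, contrary to (H2). So $EW_1>0$, and we can fix $u>0$ with
\[
EX^u_1=E\eta_1-uEW_1\in[-\infty,0).
\]
For $j>0$, truncate the jumps of $X^u$ from below at $-j$:
\[
Y_t:=X^u_t+\sum_{s\le t}(-j-\Delta X^u_s)^+ .
\]
Then $Y-X^u$ is non-decreasing and $\Delta Y\ge-j$. The L\'evy process $Y$ has the same positive jumps as $X^u$, so it is integrable. As $j\uparrow\infty$ we have $Y_1\downarrow X^u_1$. By monotone convergence we can therefore fix $j$ with $EY_1<0$.

Put $k:=u+j$. Let $z>k$, so that $\tau>0$, and set $S_t:=z-u+\int_0^{t\wedge\tau}e^{-\xi_{s-}}\ud Y_s$. By \eqref{key},
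\begin{equation}\label{dom}
S_t\ \ge\ e^{-\xi_t}(V^z_t-u)\ \ge\ je^{-\xi_t}\qquad(t<\tau).
\end{equation}
If $\tau<\infty$, then $S_\tau\ge S_{\tau-}-je^{-\xi_{\tau-}}\ge0$. Hence $S\ge0$, and $S$ has bounded paths by $(*)$. On $\{\tau=\infty\}$, \eqref{dom} now shows that $\xi$ is bounded below. By (H2), this event is null.
\end{proof}

\begin{proof}[Proof of Proposition \ref{triplet}]
By \eqref{W},
\[
X^u_t=(\eta_t+u\xi_t)-\tfrac12u\sigma_\xi^2t-u\sum_{s\le t}h(\Delta\xi_s),
\]
where the sum converges absolutely. The Gaussian part of $X^u$ vanishes iff \eqref{cov} holds. A jump $(x,y)$ of $(\xi,\eta)$ gives $X^u$ the jump $y-u(e^{-x}-1)=ux+y-uh(x)$.

Suppose that these jumps are $\Pi$-a.e.\ non-positive. Then $ux+y\le uh(x)=O(x^2)$ on the unit disc, so $g(u)$ is well defined in $(-\infty,\infty]$. It is finite iff $ux+y$ is $\Pi$-integrable on the disc, that is, iff the jumps of $X^u$ are locally summable. In that case the L\'evy--It\^o decomposition shows that $X^u$ has drift $g(u)$. The characterisation of subordinators gives the criterion for $U$, and the one for $L$ is symmetric.

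For $u\ge0$,
\[
\{y>u(e^{-x}-1)\}=\{x\ge0,y>0\}\cup B_2^u\cup B_4^u ,
\]
and for $u>0$ this set contains $A_1\setminus\{0\}$. We have $B_2^u=\bigcup_{0\le v<u}B_2^v$ and $B_4^u=\bigcup_{v>u}B_4^v$, both unions being monotone. Hence $\Pi(B_2^u)=0$ iff $u\le\theta_2'$, and $\Pi(B_4^u)=0$ iff $u\ge\theta_4'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(1) By Proposition \ref{ends}(3), it suffices to show that $\phi$ attains its supremum.

Assume (H1). The function $\phi$ is bounded and upper semicontinuous, so \eqref{markov} and (C1) give
\[
\phi(z)\le\limsup_{t\to\infty}E\phi(V^z_t)\le\int\phi\,\ud\mu\qquad\text{for every }z .
\]
Hence $\phi=\sup\phi$ holds $\mu$-a.e.

Assume (H2), and take $k$ and $\tau$ from Proposition \ref{return}. Since $V^z_\tau\le k$, \eqref{markov} gives $\phi(z)\le\phi(k)$ for every $z>k$. So the supremum is attained at $k$.

(2) By \eqref{deg}, $M=c$ a.s.\ if $c>0$, and $M=\infty$ a.s.\ if $c<0$.

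(3) Here $m<\infty$, and $\psi(z)=0$ iff $z\ge m$. Suppose that $\psi(z)=1$ for some $z\in[0,m)$ with $P(T_z>0)>0$. Then $m\in L$ and $b\in U$ by Proposition \ref{ends}. As $b\le m$ and $\xi$ is not a subordinator, Proposition \ref{struct}(2) shows that $(\xi,\eta)$ is degenerate with $c=b=m>0$. Thus $M=c$ a.s., and \eqref{deg} gives $\sup_t\xi_t=\infty$ a.s. So $\xi$ oscillates and we are in case (2), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By (C2), $M<\infty$ a.s., so $b<\infty$. Let $u\in U$. Letting $t\to\infty$ in \eqref{key} gives
\begin{equation}\label{lim}
M\ \ge\ -Z_\infty\ =\ u-D^u_\infty\ \ge\ u\qquad\text{a.s.}
\end{equation}
If $X^u\neq0$, then $X^u_t\downarrow-\infty$ a.s., so the last inequality is a.s.\ strict and $\psi(u)=1$. In any case $u\le b$. On the other hand, $b\in U$ if $b>0$, by Proposition \ref{ends}(2). Therefore:
\begin{itemize}
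\item $b>0$ iff $U$ meets $(0,\infty)$;
\item if $U$ meets $[0,\infty)$, then $b=\max U$, and $\psi(b)=1$ unless $(\xi,\eta)$ is degenerate.
\end{itemize}

(1) Combine the first of these facts with Proposition \ref{triplet}.

(2) Suppose that $\psi(0)=1$ and ruin from $0$ is not immediate. Then $b\in U$ by Proposition \ref{ends}(2). So either $b>0$, or $0\in U$, which means that $-\eta$ is a subordinator. Conversely, if $0\in U$ then $\psi(0)=1$, because $X^0=\eta\ne0$. The other two alternatives imply $\psi(0)=1$ trivially.

(3) The hypothesis says that $U$ meets $[0,\infty)$, so $b=\max U$. In cases (a) and (b) it follows that $\psi(z)=1$ iff $z\le b$.

In case (a), Proposition \ref{triplet} applied to $b$ gives $\Sigma=0$ and $\Pi(\{x\ge0,y>0\})=0$. The same proposition then gives $U\cap[0,\infty)=\{u\in[\theta_4',\theta_2']:g(u)\le0\}$.

In case (b), \eqref{cov} shows that the only possible element of $L\cup U$ is $-\sigma_{\xi,\eta}/\sigma_\xi^2$, so this number is $b$. If $m$ were finite, then $m\in L$ would equal $b\in U$, and $(\xi,\eta)$ would be degenerate. Hence $\psi>0$ everywhere.

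In case (c), \eqref{lim} gives $c=-Z_\infty\ge b\ge0$. Thus $c>0$, and $M=c$ by \eqref{deg}. Finally, $\Pi$ is carried by the curve $y=c(e^{-x}-1)$, on which $y-u(e^{-x}-1)=(c-u)(e^{-x}-1)$. This gives the stated values of $\theta_2'$ and $\theta_4'$.
\end{proof}

\subsection{Examples}

These examples show that the changes to the statements of \cite{B} are necessary.

\begin{exmp}\label{E1}
Let $B$ be a standard Brownian motion, $\xi_t=B_t+at$ and $\eta_t=W_t+t=-B_t+(\frac32-a)t$. Then $X^u_t=(1-u)W_t+t$, so $L=\{1\}$, $U=\emptyset$ and $m=1$. As $t\downarrow0$,
\[
Z_t=e^{-\xi_t}-1+\int_0^te^{-\xi_s}\ud s=-B_t(1+o(1))+O(t).
\]
By the law of the iterated logarithm, ruin from $0$ is immediate, and so $\psi(0)=1$.

For $a=-1$ and $a=0$, the two parts of the first theorem of \cite{B} would instead give $\psi(0)<1$. For $a=1$, Theorem \ref{T2}(1) gives $\psi(z)<1$ for all $z>0$, and $-\eta$ is not a subordinator. So the third alternative in Theorem \ref{T2}(2) is needed.
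\end{exmp}

\begin{exmp}\label{E2}
Let $\xi_t=t$ and $\eta=-N$, where $N$ is a Poisson process. Then $\Pi(A_1)=0$, $\Sigma=0$, $\theta_4'=0$, $\theta_2'=\infty$ and $g(u)=u$. The conditions of Theorem \ref{T2}(1) hold for $u=0$ but for no $u>0$, and $\psi(z)<1$ for all $z>0$.
\end{exmp}

\begin{exmp}\label{E3}
The pair $(\xi_t,\eta_t)=(t,-t)$ is degenerate with $c=1$, and $\psi(z)=1$ for $z<1$. However, $\theta_4'=0$ and $\theta_2'=\infty$.
\end{exmp}

\end{document}
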